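# Exponential impact of the coordination number on full many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder needed for full many-body localization of the random-field Heisenberg model is studied on ladders and layered lattices of large coordination number $z$. Exact diagonalization of small clusters has suggested a crossover at a disorder proportional to $z$. We prove that a spin cannot be approximately conserved in all states, at all stronger disorders, until the disorder reaches $e^{z/10}$. The obstruction is a many-body resonance that reverses a whole string of spins. Conversely, on any graph with $N$ sites a disorder $\exp(C\sqrt{N\ln N})$ localizes every eigenstate. For ladders of length $2z$ with complete rungs, these bounds determine the logarithm of the threshold up to a factor $\sqrt{\ln z}$. No assumption on thermalization or level statistics is used.

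## I. Introduction

The perturbative analyses of Refs. [1,2] indicated that strong disorder can prevent an interacting system from thermalizing. In the strongest form of this many-body localization (MBL), each spin is close to an exactly conserved operator, an l-bit [3]. For chains, l-bits have been constructed under an assumption on level statistics [4,5], and unconditionally on resonance-free segments [6].

Much less is known about other geometries. Wiater and Zakrzewski [7] diagonalized 16 spins arranged as a chain, a ladder, a square lattice and a triangular lattice. They found that the crossover in the level statistics occurs at a disorder roughly proportional to the coordination number $z$. Later work used the avalanche scenario [8,9]. For square-lattice strips of width $q$ it predicts a critical disorder of order $2^q$, but only at lengths exponential in $q^3$. For shorter strips of $N$ sites it predicts $\exp(c\ln^{1/3}N)$ [10]. These arguments, like the boundary instability of Ref. [11], assume a thermal region. We know of no proof that a localization threshold of this model grows exponentially with $z$.

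In this article we prove such a law for full MBL, together with an upper bound valid on all graphs. The lower bound needs no rare region. It holds with high probability at any prescribed place in the lattice, already at lengths of order $z$. It concerns the worst initial state, so it does not locate the crossover of typical eigenstates seen in Ref. [7].

The mechanism is that neighbouring "spectator" spins shift a transition into resonance, an idea known from spectral diffusion [12]. We count resonances by a second moment, as has been done for resonant delocalization and number partitioning [13]. The main new step is a lower bound on a tunnelling amplitude of high order, which holds although many competing resonances are present.

## II. The model

On a finite graph $G$ we consider

$$H=\sum_{\langle ij\rangle}\left(S_i^xS_j^x+S_i^yS_j^y+J_zS_i^zS_j^z\right)+\sum_i h_iS_i^z .\tag{1}$$

Here $J_z\ne0$ is fixed, and the $h_i$ are independent and uniform on $[-W,W]$.

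By a *ladder* we mean a Cartesian product $G=\mathbb Z_L^d\,\square\,\mathcal K$. The *rung* $\mathcal K$ is any connected $\kappa$-regular graph with at most $z^{k_0}$ vertices, where $z=\kappa+2d$ is the coordination number. The integers $d,k_0\ge1$ are fixed. For $d=1$, complete rungs continue the sequence of chain, two-leg and three-leg ladders of Ref. [7]. Constants $C,c>0$ depend only on $J_z,d,k_0$ and may change from line to line.

In the proofs we divide $H$ by $W$, so that $h_i\in[-1,1]$ and, up to a constant,

$$H=H_0+\varepsilon V,\qquad H_0|\rho\rangle=(h\cdot\rho)|\rho\rangle,\qquad \varepsilon=1/W .$$

A configuration $\rho\in\{0,1\}^G$ marks the up spins, which we call particles. The *elementary terms* of $V$ are directed hops of amplitude $1/2$ and Ising bonds. The *pattern* of a matrix entry $M_{\rho'\rho}$ is $f=\rho'-\rho$.

## III. Integrals of motion and MBL

We measure full localization by

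$$\nu_x=\sup_T\big\|e^{iTH}S^z_xe^{-iTH}-S_x^z\big\|_{\rm op}\in[0,1].$$

Every conserved operator is at distance at least $\nu_x/2$ from $S^z_x$. The time average of $S_x^z$ is conserved and is at distance at most $\nu_x$. Thus $\nu_x$ is small exactly when the spin is close to an integral of motion. We define

$$W_c(G)=\inf\{W_0:\ \mathbb E\,\nu_x\le 1/2\text{ for all }x\text{ and all }W\ge W_0\}.$$

Our main tool is a Schrieffer–Wolff normal form [14] that keeps track of the dependence on the fields. For a matrix $M$, let $|M|$ be the largest absolute row or column sum. If $M$ depends on a parameter $p$ in a metric space, put

$$\|M\|=\sup_p|M(p)|+\sup_{p\neq p'}\frac{|M(p)-M(p')|}{\operatorname{dist}(p,p')}.$$

This norm is submultiplicative, dominates the operator norm, and does not increase when entries are deleted.

**Lemma 1.** Let the fields $h(p)$ on $N\ge2$ sites have size and Lipschitz constant at most $N^C$. Let $r(p)\in[1/2,1]$ be 1-Lipschitz, and let $0<\delta<1$. There is $b\le(N/\delta)^C$ such that for $\|X\|\le1/b$ there are $A,Z$, analytic in $X$, with

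$$e^A(H_0+X)e^{-A}=H_0+Z,\qquad \|A\|,\|Z\|\le b\|X\|.$$

The entries of $Z$ with $|h\cdot f|\ge\delta r$ vanish. If $X$ is symmetric, then $A$ is antisymmetric and $Z$ is symmetric. If $X$ is real, so are $A$ and $Z$.

*Proof.* Let $\chi$ be even and Lipschitz, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $[-1,1]$. Write $\omega=h\cdot f$ and $Y(A)=e^A(H_0+X)e^{-A}-H_0-[A,H_0]$. We solve, entry by entry,

$$A=\frac{1-\chi(\omega/\delta r)}{\omega}\,Y(A),\qquad Z=\chi(\omega/\delta r)\,Y(A).\tag{2}$$

Since $[A,H_0]=-\omega A$ entrywise, this gives the required identity.

Let $1\le\beta\le(N/\delta)^C$ bound $\|H_0\|$ and the norms of the two entrywise multiplications. On the ball $\|A\|\le a\le1$, the map $Y$ has Lipschitz constant at most $C(\|X\|+a\|H_0\|)$, and $Y(0)=X$. Hence the first equation in (2) is a contraction on $\|A\|\le2\beta\|X\|$ when $C\beta^3\|X\|\le1$. Iteration from $A=0$ preserves analyticity, reality and antisymmetry. ∎

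Three properties follow from (2).

- **(a)** The Taylor coefficients of $A$ and $Z$ are built from those of $X$ by commutators and by multiplications depending only on the pattern. Thus patterns add, and the construction commutes with conjugation by a constant diagonal matrix.
- **(b)** For $X=\varepsilon V$, the coefficient of $\varepsilon^n$ is a sum of terms, each built from $n$ elementary terms with connected joint support. This is because the multiplications preserve supports, and disjointly supported operators commute. The support has at most $n+1$ sites.
- **(c)** Multiplying $h,r,X$ by a common positive number leaves $A$ unchanged and multiplies $Z$ by that number.

We also use two standard estimates.

*Small denominators.* Suppose that a function on a subset of $[-1,1]^n$ is a nonzero integer linear form plus a $\frac12$-Lipschitz function. Then the set where its modulus is at most $\eta$ has probability at most $2\eta$. Indeed, this set meets each line parallel to a suitable axis in a set of diameter at most $4\eta$.

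*Cartan's estimate* [15]. Let $g$ be analytic in $|\varepsilon|\le2eR$, with $g(0)=1$ and $|g|\le M$, and let $a>0$ be small. Then $\ln|g|\ge-\ln(15e^3/a)\ln M$ in $|\varepsilon|\le R$, outside a family of discs whose radii sum to at most $aR$.

## IV. Results

**Theorem 1.** Let $G$ be a ladder and let

$$\exp\big((\ln z)^4\big)\le W\le e^{z/10},\qquad m=2\lceil3\ln W\rceil,\qquad L\ge2m+1 .$$

Fix $2m$ consecutive sites along a leg. With probability tending to one as $z\to\infty$, uniformly in $W$, $L$ and the rung, there are configurations $\sigma,\tau$ differing exactly on these sites, and a time $T\le\exp(16\ln^2W)$, such that

$$|\langle\tau|e^{-iTH}|\sigma\rangle|\ge1-W^{-1/2}.$$

In particular, $\nu_x\ge1-2W^{-1/2}$ at each of these sites.

**Theorem 2.** Let $G$ be any graph with $N\ge2$ vertices, and let $W\ge\exp(C\sqrt{N\ln N})$. With probability at least $1-W^{-c}$, $H$ is diagonalized by an orthogonal matrix $U$ with $\|U-1\|_{\rm op}\le W^{-1/2}$. There is then a complete set of l-bits, and $\nu_x\le2W^{-1/2}$ for all $x$.

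The condition $L\ge2z$ implies $L\ge2m+1$ for large $z$. A ladder with $d=1$, $L=2z$ and complete rungs has $2z(z-1)$ sites. Hence the theorems give the following.

**Corollary.** For large $z$, every ladder with $L\ge2z$ has $W_c\ge e^{z/10}$. For $d=1$, $L=2z$ and complete rungs,

$$z/10\ \le\ \ln W_c\ \le\ Cz\sqrt{\ln z}.$$

For large $N$, the maximum of $\ln W_c$ over graphs with at most $N$ vertices lies between $c\sqrt N$ and $C\sqrt{N\ln N}$.

We prove Theorem 2 first. Theorem 1 occupies Secs. IV B–G.

### A. The upper bound

Take $r=1$ and $\delta=W^{-\theta}$, with $\theta>0$ so small that Lemma 1 applies to $X=\varepsilon V$ for complex $|\varepsilon|\le W^{-1/8}$. Put $\ell=\lfloor c_0\ln W/\ln N\rfloor$, with $c_0$ so small that $(2N+1)^{2\ell}\le\delta^{-1/2}$. Except with probability $2\delta^{1/2}$, every nonzero pattern on at most $2\ell$ sites has $|h\cdot f|\ge\delta$. We restrict the parameter $p=h$ to this set.

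By (b), the off-diagonal part $O$ of $Z$ is $O(\varepsilon^{\ell+1})$. At $\varepsilon=1/W$, Schwarz's lemma gives

$$\|O\|\le W^{-7(\ell+1)/8},\qquad\|A\|,\|Z\|\le W^{-7/8}.$$

By the small-denominator estimate, all the numbers $h\cdot\rho+Z_{\rho\rho}$ are separated by $\eta=4^{-N}/W$, except with probability $2/W$. The hypothesis on $W$ gives $\|O\|\le2^{-N}\eta/W$. Each eigenvector of $H_0+Z$ is therefore within $C\|O\|/\eta$ of a basis vector, and the matrix of eigenvectors is within $C/W$ of the identity. Composing it with $e^A$ proves Theorem 2. ∎

### B. Candidate resonances

Call the chosen sites $x_1,\dots,x_{2m}$ the *spine*, with $x_a$ in rung $a$. The spine is an induced path. The bonds $(x_{2a-1},x_{2a})$ are *dimers*, and its other bonds are *links*. For even $a$, the $\kappa$ neighbours of $x_{2a-1}$ within its rung are *spectators*. There are $m\kappa/2$ of them.

A *candidate* $\alpha=(s,\zeta)$ consists of signs $s\in\{\pm1\}^m$ with $s_1=1$, and occupations $\zeta$ of the spectators. In $\sigma$, dimer $a$ holds one particle, on its left site if $s_a=1$ and on its right site otherwise. The spectators are occupied according to $\zeta$, and all other sites are empty. In $\tau$, each dimer particle has moved to the other site of its dimer. Put $F=\tau-\sigma$.

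We will show that the amplitude for $\sigma\to\tau$ is at least $W^{-5m/2}$, and that for some candidate the exact detuning is at most $W^{-3m}$.

Let $\Lambda$ be the union of the rungs within distance $20m$ of rungs $1,\dots,2m$. From now on $N=|\Lambda|$, so $z\le N\le z^C$. We first restrict $H$ to configurations supported in $\Lambda$. This adds one-site terms to $V$, which does not affect (b).

Fix a candidate. Let $h'$ be the fields in $\Lambda$ other than $h_{x_2}$, and put $r=\max_i|h_i'|$. Define $h^\circ$ by changing the field at $x_2$ so that $h^\circ\cdot F=0$. With $y=h\cdot F/\varepsilon$ and $n_x=S^z_x+\frac12$,

$$H=H_0(h^\circ)+\varepsilon\,(V+y\,n_{x_2}).$$

Our parameter is $p=(h',y)$, with $|y|\le N^3$ and the maximum metric. We regard $\varepsilon$ and $y$ as independent complex variables, and set $\varepsilon=1/W$ where stated.

For a pattern $f\neq0$, let $|f|_{\rm c}$ be the least size of a connected set containing its support. Its *defect* is

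$$\operatorname{def}f=|f|_{\rm c}-F\cdot f\ \ge0 .$$

*At most $N^{C(k+1)}$ patterns have defect at most $k$.* To see this, take a minimal connected set, and call a site regular if it lies on the spine and $f=F$ there. Since $F\cdot f$ is at most the number of regular sites, at most $k$ sites of the set are irregular. Unless the set is a single run of regular sites, each maximal run touches an irregular site. Any site has at most two neighbours on the spine, so there are at most $2k+1$ runs. The runs, the irregular sites and the values there determine $f$.

Let $\mathcal S_\ell$ be the set of sums $f_1+\dots+f_n$ with $\operatorname{def}f_i\ge2$ and $\sum_i(\operatorname{def}f_i-1)\le\ell$. The count above gives $|\mathcal S_\ell|\le N^{C\ell}$. We set

$$\delta_1=N^{-C_1},\quad\delta_2=W^{-\theta},\quad\ell=\Big\lfloor\frac{c_0\ln W}{\ln N}\Big\rfloor,\quad\xi=W^{-\ell/2},\quad\eta=N^{-42m},\quad\gamma=W^{-3m}.$$

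The constant $C_1$ is large, $\theta$ is small, and $c_0$ is small in terms of $\theta$. The lower bound on $W$ gives $\xi\le\exp(-cm\ln^3N)$. Thus $\xi$ is smaller than every fixed power of $1/W$, of $\eta$ and of $\exp(-m\ln^2N)$.

Let $\mathcal D$ be the set of $h'$ such that $r\ge1/2$ and every pattern $f\notin\{0,\pm F\}$ satisfies

$$h^\circ\!\cdot f\ne0,\qquad |h^\circ\!\cdot f|\ge\delta_1r\ \text{ if }\operatorname{def}f\le1,\qquad|h^\circ\!\cdot f|\ge\delta_2r\ \text{ if }f\in\mathcal S_\ell .$$

Each such $h^\circ\cdot f$ is a nonzero integer linear form in $h'$. A union bound therefore gives $\mathbb P(\mathcal D^c)\le C/N$. We restrict $h'$ to $\mathcal D$.

### C. Two normal forms

Apply Lemma 1 with $\delta_1$. This gives $A_1,Z_1$ of norm at most one for $|\varepsilon|\le\varepsilon_1=N^{-C}$. Write $Z_1=Z_F+X$, where $Z_F$ contains the entries with patterns $\pm F$.

Put $u=\varepsilon/\varepsilon_1$ and introduce a Combes–Thomas weight [16],

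$$\tilde M_{\rho'\rho}=u^{-F\cdot(\rho'-\rho)}M_{\rho'\rho}.$$

This is conjugation by a diagonal matrix. By (b), an entry of $Z_1$ with pattern $f\ne0$ is $O(u^{|f|_{\rm c}-1})$. The corresponding entry of $\tilde Z_1$ is thus $O(u^{\operatorname{def}f-1})$. On $\mathcal D$, the matrix $X$ has no off-diagonal entries of defect at most one, so $\tilde X$ is analytic and vanishes at $u=0$. On $|u|=1$ the weight does not change norms. Schwarz's lemma gives

$$\|X\|,\|\tilde X\|\le|u|,\qquad\|Z_F\|\le|u|^{2m-1},\qquad\|u\tilde Z_F\|\le1 .$$

Now apply Lemma 1 with $\delta_2$ to $X$ and to $\tilde X$. For small $\theta$ this is allowed for $|\varepsilon|\le\varepsilon_2=W^{-1/8}$. By (a) the results are $A_2,Z_2$ and $\tilde A_2,\tilde Z_2$, all of norm at most one. With $U=e^{A_2}e^{A_1}$, write

$$H_2=UHU^{-1}=D+B+O .$$

Here $D$ is $H_0$ plus the diagonal of $Z_2$. The matrix $B$ is $e^{A_2}Z_Fe^{-A_2}$ plus the entries of $Z_2$ with patterns $\pm F$. The matrix $O$ is the rest of $Z_2$.

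The entries of $Z_2$ with pattern $F$ are $u^{2m}$ times those of $\tilde Z_2$, and those with pattern $-F$ are their transposes. Hence

$$\|B\|\le C|u|^{2m-1},\qquad\|u\tilde B\|\le C.\tag{3}$$

By (a), the coefficients of $\tilde Z_2$ up to order $\ell$ have patterns in $\mathcal S_\ell\cup\{0\}$. On $\mathcal D$ only $0$ and $\pm F$ survive, so $\tilde O=O(u^{\ell+1})$. The same holds for $O$: for entries with $F\cdot f\ge0$ this is immediate, and the others follow by symmetry.

Put $K=B+O$, which is $O(u^{\ell+1})$ because $2m-1>\ell$. Let $\Theta$ be diagonal with entries $W^{\operatorname{dist}(\rho,\sigma)/4}$, where the distance counts hops. The coefficients of $\varepsilon^n$ in $K$ and $U^{\pm1}$ have norm at most $C\varepsilon_2^{-n}$, and they join configurations at most $n$ hops apart. Summing at $\varepsilon=1/W$ gives

$$\|K\|,\ \|\tilde O\|,\ \|\Theta K\Theta^{-1}\|\le\xi,\qquad\|U^{\pm1}-1\|\le CW^{-7/8},\qquad\|\Theta U^{-1}\Theta^{-1}\|\le C.\tag{4}$$

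### D. The tunnelling amplitude

By (3), $B_{\tau\sigma}=u^{2m-1}\mathcal T(\varepsilon,h',y)$, where $\mathcal T$ is analytic and $\|\mathcal T\|\le C$. Its value at $\varepsilon=0$ is $\varepsilon_1^{2m-1}$ times the coefficient of $\varepsilon^{2m-1}$ in $(Z_1)_{\tau\sigma}$. We compute this coefficient.

By (b), it comes from $2m-1$ elementary terms with connected support covering the spine. They must occupy each bond of the spine once. To produce the pattern $F$, each dimer must carry its forward hop and each link its Ising term. We may therefore delete all other terms of the perturbation.

The resulting Hamiltonian is triangular on the $2^m$ dimer configurations. Its connected terms have pattern $0$, or $F$ restricted to a run of consecutive dimers. These runs have defect zero, so the only off-diagonal entry left in its normal form is $Z_{\tau\sigma}$. The transformation $e^A$ is triangular with unit diagonal.

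The diagonal energies $\mathcal E_\sigma$ and $\mathcal E_\tau$ of this Hamiltonian coincide. Comparing the double poles of the $(\tau,\sigma)$ entry of the resolvent in the two bases gives, for small $\varepsilon$,

$$Z_{\tau\sigma}=(\varepsilon/2)^m\sum_{\text{orders}}\ \prod_{j=1}^{m-1}(\mathcal E_\sigma-\mathcal E_{\rho_j})^{-1}.$$

The sum runs over the orders in which the dimers flip, and $\rho_j$ is the configuration after $j$ flips.

Let $\omega_a$ be the sum of $h_i^\circ F_i$ over the first $a$ dimers, so $\omega_0=\omega_m=0$. Flipping dimer $a$ costs the field energy $\omega_a-\omega_{a-1}$. Link $a$ costs $\lambda_a=\pm\varepsilon J_z/2$ while exactly one of its two dimers is flipped.

Take the $\lambda_a$ large and positive for a moment, and write $(\mathcal E_{\rho_j}-\mathcal E_\sigma)^{-1}=\int_0^\infty e^{-v(\mathcal E_{\rho_j}-\mathcal E_\sigma)}dv$. The sum over orders becomes an integral over the flipping times of the dimers, modulo a common translation. It factorizes in the differences of the times of neighbouring dimers:

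$$\sum_{\text{orders}}\prod_{j=1}^{m-1}\frac1{\mathcal E_{\rho_j}-\mathcal E_\sigma}=\prod_{a=1}^{m-1}\int_{\mathbb R}e^{\omega_av-\lambda_a|v|}\,dv=\prod_{a=1}^{m-1}\frac{2\lambda_a}{\lambda_a^2-\omega_a^2}.$$

This is an identity of rational functions, so it holds for the actual $\lambda_a$. The required coefficient has modulus $2^{-m}|J_z|^{m-1}\prod_a\omega_a^{-2}$. Since $|\omega_a|\le2m$,

$$|\mathcal T(0,h',y)|\ge N^{-Cm}.\tag{5}$$

The leading order need not dominate at $\varepsilon=1/W$, so we use analyticity. We have

$$D_\tau-D_\sigma=\varepsilon(y+c_\alpha)+\varepsilon^2\Phi,\qquad\|\Phi\|\le CW^{1/4},\tag{6}$$

where $c_\alpha=V_{\tau\tau}-V_{\sigma\sigma}=O(N^2)$. For $|\varepsilon|\le W^{-1/2}$, the equation $y=-c_\alpha-\varepsilon\Phi$ is a contraction. Its solution $y_*(\varepsilon,h')$ is analytic in $\varepsilon$, real for real $\varepsilon$, and 1-Lipschitz in $h'$. Let $\mathcal T_*(\varepsilon,h')$ be $\mathcal T$ evaluated at $y_*$.

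Write $h'=r\hat h$. If $h'\in\mathcal D$, then $\hat h\in\mathcal D$, and (c) gives

$$\mathcal T_*(\varepsilon,r\hat h)=r^{2-2m}\,\mathcal T_*(\varepsilon/r,\hat h).$$

Apply Cartan's estimate to $\mathcal T_*(\cdot,\hat h)/\mathcal T_*(0,\hat h)$, using (5), with $R=2/W$ and $a=N^{-3}$. The exceptional values of $r\in[1/2,1]$ have measure at most $4N^{-3}$. Given $\hat h$, the density of $r$ is at most $N$. Therefore, outside a subset of $\mathcal D$ of probability $4N^{-2}$,

$$|\mathcal T_*(1/W,h')|\ge\exp(-Cm\ln^2N).\tag{7}$$

From now on $\varepsilon=1/W$ and $y$ is real.

### E. Reduction to two levels

Let $P$ project on $\sigma,\tau$, and let $Q$ project on the other configurations within $20m$ hops of $\sigma$. There are at most $N^{41m}$ of these. Let $\mathcal G_\alpha$ be the set of $h'\in\mathcal D$ that satisfy (7) and the following two conditions.

1. At $y=y_*$, every configuration $\rho$ in the range of $Q$ has $|D_\rho-D_\sigma|\ge2\eta$.
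2. For every spectator $j$, in rung $2a-1$ say, let $i=x_{2a}$ and let $k$ be the neighbour of $j$ in rung $2a$. Then $|\varphi_j'(h_k)|\ge N^{-3}$, where
$$\varphi_j(v)=(h_i-v)^{-2}+2(h_j-v)^{-2}.$$

The first condition fails with probability at most $4\eta N^{41m}$, by the small-denominator estimate. The second fails with probability at most $CN^{-2}$, because $\varphi_j''\ge1$ on $[-1,1]$ away from the two poles. Thus $\mathbb P(\mathcal G_\alpha^c)\le C/N$. We now restrict the parameter to

$$\Omega_\alpha=\{(h',y):\ h'\in\mathcal G_\alpha,\ |y-y_*|\le\xi^{1/2}\}.$$

For a real function $E(p)$ with $\|E-D_\sigma\|\le2\xi$, condition 1 gives $\|(E-QDQ)^{-1}\|\le\eta^{-3}$ on the range of $Q$. By (4), the Neumann series in $K$ converge for

$$\Psi=P+(E-QH_2Q)^{-1}QKP,\qquad\mathcal H=PH_2\Psi .$$

The equation $E=\mathcal H_{\sigma\sigma}$ is a contraction on this ball of functions. At its solution,

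$$\mathcal H-E=\begin{pmatrix}0&t\\t&\Delta_\alpha\end{pmatrix},\qquad\Delta_\alpha=D_\tau-D_\sigma+R_\alpha,\qquad\|R_\alpha\|\le4\xi.\tag{8}$$

Since $O_{\tau\sigma}=0$, the difference $t-B_{\tau\sigma}$ consists of terms with at least two factors of $K=B+O$. By (3) and (4), those containing $B$ sum to at most $C|u|^{2m-1}\xi\eta^{-3}$. Those containing only $O$ equal $u^{2m}$ times the same expressions with $\tilde O$, so they obey the same bound. Also, $\mathcal T$ differs from $\mathcal T_*$ by at most $C\xi^{1/2}$. By (7) and $|u|\ge1/W$,

$$|t|\ge|u|^{2m-1}\left(e^{-Cm\ln^2N}-C\xi^{1/2}\right)\ge W^{-5m/2}.\tag{9}$$

Call $\alpha$ *resonant* if $p\in\Omega_\alpha$ and $|\Delta_\alpha|\le\gamma$. We claim that a resonant candidate gives the conclusion of Theorem 1.

By (4), $\|\Psi-P\|\le\xi^{1/2}$ and $\|\Theta\Psi\|\le CW^{m/4}$. The definitions give

$$H_2\Psi-\Psi\mathcal H=-(\Psi-P)(\mathcal H-E)+(1-P-Q)K\Psi .$$

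The last term is supported more than $20m$ hops from $\sigma$, so the weighted bounds make it at most $W^{-4m}$. Hops out of $\Lambda$ act only on configurations at least $20m$ hops from $\sigma$. By (4), their effect on $U^{-1}\Psi$ is also at most $W^{-4m}$. For the Hamiltonian of the whole ladder we obtain

$$\|HU^{-1}\Psi-U^{-1}\Psi\mathcal H\|_{\rm op}\le C\xi^{1/2}|t|+CW^{-4m}\le|t|/W .$$

At time $\pi/(2|t|)$, the evolution generated by $\mathcal H$ maps $\sigma$ to $\tau$, up to a phase and an error $C\gamma/|t|$. Moreover, $U^{-1}\Psi$ is within $CW^{-7/8}$ of $P$. Duhamel's formula proves the claim. In the units of (1), the time is at most $W^{5m/2}\le\exp(16\ln^2W)$.

### F. Spectators separate the detunings

We next show that for $\zeta\neq\zeta'$,

$$\mathbb P\big((s,\zeta)\text{ and }(s,\zeta')\text{ are both resonant}\big)\le C\gamma^2W^3N^3.\tag{10}$$

For $\rho=\sigma,\tau$ we have $(H-D_\rho)U^{-1}|\rho\rangle=O(\varepsilon^4)$. No configuration within three hops of $\rho$ has the same unperturbed energy. Hence $D_\rho$ agrees with the Rayleigh–Schrödinger series through third order. Its second and third coefficients are

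$$\sum_{\langle xx'\rangle}\frac{\rho_x-\rho_{x'}}{4(h^\circ_x-h^\circ_{x'})},\qquad\sum_{\langle xx'\rangle}\frac{(\rho_x-\rho_{x'})\,v_{xx'}}{4(h^\circ_x-h^\circ_{x'})^2}+\text{triangle terms},$$

where

$$v_{xx'}=J_z\Big(\sum_{l\sim x',\,l\ne x}\rho_l-\sum_{l\sim x,\,l\ne x'}\rho_l\Big)+\text{a term independent of }\rho\text{ and }h'.$$

Each triangle term depends only on the fields and occupations of one triangle of $G$, which lies in a single rung.

Consider $\Delta_{(s,\zeta)}-\Delta_{(s,\zeta')}$. All terms linear in $\rho$ cancel in it. These include the entire second order and all dependence on $y$ through third order.

Choose a spectator $j$ with $\zeta_j\ne\zeta_j'$, and take $a,i,k$ as in condition 2. The rung of $k$ contains no spectator, so the triangle terms containing $h_k$ cancel too. The site $k$ is empty, and only its neighbours $i$ and $j$ can be occupied. In the third coefficient of $D_\tau-D_\sigma$, the bonds $(i,k)$ and $(j,k)$ give the $\zeta$-dependent contributions

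$$\frac{J_zs_a\zeta_j}{4(h_i-h_k)^2}\qquad\text{and}\qquad\frac{2J_zs_a\zeta_j}{4(h_j-h_k)^2}.$$

Consequently,

$$\Delta_{(s,\zeta)}-\Delta_{(s,\zeta')}=\pm\tfrac14J_z\varepsilon^3\varphi_j(h_k)+(\text{terms independent of }h_k,y)+R',\tag{11}$$

with $\|R'\|\le C(\varepsilon/\varepsilon_2)^4+8\xi\le CW^{-7/2}$.

Fix all parameters except $y$ and $h_k$. Condition 2 confines $h_k$ to at most six intervals, on each of which $\varphi_j$ is monotone with slope at least $N^{-3}$ in modulus. Take two points where both candidates are resonant, with $h_k$ in the same interval. Equations (6), (8) and (11) bound the differences of their coordinates:

$$|\delta y|\le CW\gamma+CW^{-3/4}|\delta h_k|,\qquad cW^{-3}N^{-3}|\delta h_k|\le4\gamma+CW^{-7/2}\big(|\delta y|+|\delta h_k|\big).$$

Hence $|\delta h_k|\le C\gamma W^3N^3$. For fixed $h_k$, the field $h_{x_2}=h^\circ_{x_2}+\varepsilon y$ lies in an interval of length $C\gamma$. This proves (10).

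### G. Counting resonances

On $\Omega_\alpha$, equations (6) and (8) express $\Delta_\alpha$ as $h\cdot F$ plus a remainder. The size of the remainder and its Lipschitz constant in $h$ are both at most $W^{-1/2}$.

Put $q_n=(4\pi n/3)^{-1/2}$. By the local central limit theorem, a sum of $2n-1$ independent uniform variables on $[-1,1]$ has modulus at most $1+o(1)$ with probability $(2+o(1))q_n$ as $n\to\infty$.

*First moment.* Fix $h'\in\mathcal G_\alpha$ with $|h^\circ_{x_2}|\le1-W^{-1/2}$. As $y$ crosses its allowed interval, $h_{x_2}$ stays in $[-1,1]$, and $\Delta_\alpha$ runs between the values $\mp(1+o(1))\varepsilon\xi^{1/2}$. Its slope in $h_{x_2}$ is $1+o(1)$. The resonant values of $h_{x_2}$ thus form an interval of length $(2+o(1))\gamma$. There are none if $|h^\circ_{x_2}|>1+W^{-1/2}$. Since $\mathbb P(\mathcal G_\alpha^c)\le C/N=o(q_m)$,

$$\mathbb P(\alpha\text{ is resonant})=(2+o(1))\,\gamma q_m.\tag{12}$$

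There are $2^{m-1+m\kappa/2}$ candidates, and $\kappa\ge9\ln W$ gives $2^{m\kappa/2}\ge W^{3.1m}$. The number $\mathcal N$ of resonant candidates therefore has $\mathbb E\mathcal N\to\infty$.

*Pairs with $s\ne s'$.* Suppose that $s,s'$ agree on $m_1\ge1$ dimers and disagree on $m_2\ge1$. Integrate over $h_{x_2}$ and over one field in a disagreeing dimer. The map from these two fields to the two detunings is affine with determinant $\pm2$, up to a remainder with Lipschitz constant $o(1)$. The doubly resonant set thus has area at most $(2+o(1))\gamma^2$, and the two fields have joint density $1/4$.

This set is empty unless two sums of the remaining fields have modulus at most $1+o(1)$. These are the signed sums over the agreeing and over the disagreeing dimers. They are independent, and have $2m_1-1$ and $2m_2-1$ terms. If $|m_1-m/2|\le m^{3/4}$, the joint probability is therefore at most

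$$(2+o(1))\gamma^2q_{m_1}q_{m_2}=(4+o(1))\gamma^2q_m^2 ,$$

which is asymptotically the square of (12). The other pairs with $s\neq s'$ form a fraction at most $e^{-c\sqrt m}$ of all pairs. Each has probability at most $C\gamma^2\le Cm\gamma^2q_m^2$, so they are negligible.

*Pairs with $s=s'$ and $\zeta\ne\zeta'$.* These form a fraction at most $2^{1-m}\le2W^{-4}$ of all pairs. By (10) they contribute at most $CmN^3W^{-1}(\mathbb E\mathcal N)^2$, which is negligible too.

Altogether, $\mathbb E\mathcal N^2\le\mathbb E\mathcal N+(1+o(1))(\mathbb E\mathcal N)^2$. Chebyshev's inequality gives $\mathbb P(\mathcal N\ge1)\to1$. By Sec. IV E, this proves Theorem 1. ∎

## V. Transition from a single rung to a ladder

The coordination number alone does not determine $W_c$. Take $J_z=1$ and a single complete rung with $z+1$ sites. This is the integrable Richardson–Gaudin model [17]. In the units of (1), its conserved operators are

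$$I_x=S^z_x+\sum_{x'\ne x}\frac{\mathbf S_x\cdot\mathbf S_{x'}}{h_x-h_{x'}}.$$

They give $\nu_x\le\min\{1,\frac32\sum_{x'}|h_x-h_{x'}|^{-1}\}$. Hence $\mathbb E\nu_x\le Cz\ln W/W$ for $W\ge2$, and

$$W_c\le Cz\ln z .$$

For an isolated rung, a nearly linear disorder is therefore enough. Joining about $2z$ such rungs into a ladder adds only two neighbours to each site. By Theorem 1, it raises $W_c$ to at least $e^{z/10}$. The ladder has room for a long transition, and its spectators supply more values of the detuning than are needed to make up for the small amplitude.

## VI. Conclusions

For the random-field Heisenberg model with uniform couplings, the threshold for full MBL on ladders is at least exponential in the coordination number. On ladders of length $2z$ with complete rungs we have determined it as $\ln W_c=z^{1+o(1)}$. The largest threshold among graphs with at most $N$ sites is $\exp(N^{1/2+o(1)})$. The proportionality to $z$ observed in small clusters thus does not extend to the existence of l-bits close to the physical spins.

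The lower bound is asymptotic in $z$, so it does not cover the square or triangular lattice. It uses initial states chosen according to the disorder, and it does not exclude conserved operators that are far from single spins. The dependence on $z$ of the level-statistics crossover for typical states remains open.

## References

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. (N.Y.) **321**, 1126 (2006).

[2] I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

[3] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] D. S. Borgnia *et al.*, arXiv:2612.43760, which also treats chains with weak links unconditionally; *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

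[6] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[7] D. Wiater and J. Zakrzewski, Phys. Rev. B **98**, 094202 (2018).

[8] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[9] S. Gopalakrishnan and D. A. Huse, Phys. Rev. B **99**, 134305 (2019).

[10] E. V. H. Doggen, I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **125**, 155701 (2020).

[11] A. Chandran, A. Pal, C. R. Laumann, and A. Scardicchio, Phys. Rev. B **94**, 144203 (2016).

[12] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) **529**, 1600360 (2017).

[13] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013); C. Borgs, J. Chayes, and B. Pittel, Random Struct. Algorithms **19**, 247 (2001).

[14] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) **326**, 2793 (2011).

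[15] B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996), Lecture 11.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] M. Gaudin, J. Physique **37**, 1087 (1976); F. Buccheri, A. De Luca, and A. Scardicchio, Phys. Rev. B **84**, 094203 (2011).
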